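\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\der}{\Rightarrow^*}

\begin{document}

\title[Ergodic optimization for Lipschitz functions]
{Ergodic optimization for Lipschitz functions on the Dyck-Motzkin shifts and their factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A central question of ergodic optimization is whether a typical Lipschitz function is maximized by a periodic orbit. We prove that this is so on every Dyck-Motzkin shift, and more generally on every sofic-Dyck shift, both in the topological sense of Yuan and Hunt and in the probabilistic sense of Hunt and Ott. In contrast, every Dyck-Motzkin shift has a subshift factor on which a non-empty open set of Lipschitz functions is maximized by one non-periodic measure. Zero entropy survives on all factors: on every context-free shift, a typical Lipschitz function has a unique maximizing measure, whose support is strictly ergodic and has zero topological entropy.
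\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a two-sided subshift over a finite alphabet, let $\sigma$ be the left shift, and let $M(X)$ be the space of invariant Borel probability measures on $X$. We write $\mu(f)$ for $\int f\,{\rm d}\mu$. A measure is {\it $f$-maximizing} if it attains
\[\Lambda(f)=\max\{\mu(f)\colon \mu\in M(X)\}.\]
The basic problem of ergodic optimization is to describe these measures for a typical function $f$. The answer depends on the regularity of $f$.

For continuous functions on the Dyck-Motzkin shifts, the problem was studied by Shinoda, Takahasi and Yamamoto \cite{STY}. They showed that the maximizing measures of a generic function have zero entropy, while a dense set of functions has uncountably many fully supported Bernoulli maximizing measures.

For Lipschitz functions one expects the maximizing measure to be {\it periodic}, that is, carried by a periodic orbit. Hunt and Ott \cite{HO} conjectured this in a probabilistic sense for chaotic systems, and Yuan and Hunt \cite{YH} in a topological sense for hyperbolic ones. Bochi \cite{Boc} put forward the broader conjecture that typical maximizing measures of chaotic systems have low complexity. For subshifts of finite type (SFTs), the topological statement is due to Contreras \cite{Con} and to Huang, Lian, Ma, Xu and Zhang \cite{HLMXZ}. The probabilistic one was recently proved by Hao, Koval and Li \cite{HKL}.

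Huang, Jenkinson, Xu and Zhang \cite{HJXZ} extended the topological statement to all sofic shifts and to many others. They showed that on any subshift, a generic Lipschitz function has a maximizing measure that is periodic or lives on the {\it Markov boundary}. This is the set of points $x$ such that, for each word $w$ in $x$, the words $uw$ have infinitely many different follower sets. For a Dyck-Motzkin shift, any word can be preceded by arbitrarily many open brackets, so the Markov boundary is the whole space and this alternative gives no information. It is therefore natural to ask what happens on these shifts, and on the other subshifts defined by a finite automaton with a stack.

\subsection{Ergodic optimization for Lipschitz functions}
Fix $\theta\in(0,1)$ and put $d(x,y)=\theta^{\min\{|i|\colon x_i\neq y_i\}}$. Let $\Lip(X)$ be the space of Lipschitz functions, normed by the sum $\|\cdot\|$ of the supremum norm and the Lipschitz constant. Since $\theta$ is arbitrary, all H\"older classes are covered. We say $f$ is {\it locked on} $\nu$ if $\nu$ is the only maximizing measure of every function in some neighborhood of $f$.

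Following \cite{HSY}, a Borel subset of $\Lip(X)$ is {\it shy} if some compactly supported probability measure vanishes on all its translates. Subsets of such sets are also called shy, and their complements {\it prevalent}. We call a set {\it negligible} if it is both meager and shy, and a property {\it typical} if it holds outside a negligible set.

The sofic-Dyck shifts of B\'eal, Blockelet and Dima \cite{BBD} are recalled in Section~\ref{shifts}. They include the Dyck-Motzkin shifts, the Markov-Dyck shifts and all sofic shifts.

\begin{thmA}
Let $X$ be a sofic-Dyck shift. The set of functions that are locked on a periodic measure is open, dense and prevalent in $\Lip(X)$.
\end{thmA}

To our knowledge, this is new for the Dyck shift, and the prevalence is new even for sofic shifts.

As in \cite{HJXZ}, the proof reduces the problem to countably many SFTs contained in $X$. The obstacle is that a minimal set in which brackets are nested to unbounded depth lies in no such SFT. We remove it by perturbing in the direction of the function $G$ that counts left brackets minus right brackets. Typically, either the maximizing measure gives $G$ a non-zero mean, or it remains maximizing under a perturbation in this direction. In both cases matched brackets stay at bounded distance on its support. The prevalence in Theorem~A uses the main theorem of the preprint \cite{HKL}. Nothing else in this paper depends on that theorem.

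\subsection{Factors of the Dyck-Motzkin shifts}
Every subshift factor of an SFT is sofic, and so satisfies Theorem~A. A factor of a Dyck-Motzkin shift may hide the function $G$, and this changes the answer. Recall that a subshift is {\it strictly ergodic} if it is minimal and uniquely ergodic.

\begin{thmB}
Every Dyck-Motzkin shift has a subshift factor $X$, containing an infinite strictly ergodic subshift $Y'$, with the following property. For every $\theta\in(0,1)$, the function $-d(\cdot,Y')\in\Lip(X)$ is locked on the invariant measure of $Y'$.
\end{thmB}

Thus a non-empty open set of functions on $X$ has no periodic maximizing measure, and typical periodic optimization fails in both senses. This is not for lack of periodic orbits: by \cite[Proposition~2.5]{STY}, every ergodic measure on $X$ is a limit of periodic ones.

The counterexamples in \cite{HJXZ,HJXZ2} are the magic Morse shift and certain $\beta$-shifts. In them a non-periodic minimal set is built into the definition, and is the Markov boundary. Our example comes from a finite grammar, which applies a substitution to different parts of a word different numbers of times. The substitution is chosen so that uneven depths produce forbidden words at exactly the scale at which they disturb Birkhoff sums.

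The zero entropy form of Bochi's conjecture, however, holds on every {\it context-free shift}. This class, defined in Section~\ref{shifts}, contains the sofic-Dyck shifts and all their subshift factors.

\begin{thmC}
Let $X$ be a context-free shift. A typical $f\in\Lip(X)$ has a unique maximizing measure, and its support is strictly ergodic and has zero topological entropy.
\end{thmC}

For SFTs, zero entropy was shown to be generic by Morris \cite{Mor08} and prevalent in \cite{HKL}. For $\beta$-shifts see \cite{HJXZ2}. The proofs for SFTs use short periodic orbits near a given invariant set. We exchange fragments of derivation trees instead. The random perturbation we use goes back to Bochi and Zhang \cite{BZ}. The idea that different stretches of a typical maximizing orbit have the same word statistics appears in \cite{HKL}. We do not know whether the conclusion of Theorem~C holds on an open dense set.

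Section~2 contains general facts on context-free and sofic-Dyck shifts. In Section~3 we construct the grammar behind Theorem~B and prove the key estimate for it. Theorems~A, B and C are proved in Section~4.

\section{Preliminaries}
We fix notation in Section~\ref{notation} and define the classes of subshifts in Section~\ref{shifts}. In Section~\ref{sums} we bound Birkhoff sums on context-free shifts. In Section~\ref{embedded} we find SFTs around minimal subsets of sofic-Dyck shifts.

\subsection{Basic terms and notation}\label{notation}
For a subshift $Y\subset A^\Z$, let $\mathcal L_n(Y)$ be its set of words of length $n$, and let $\mathcal L(Y)=\bigcup_n\mathcal L_n(Y)$. Let $Y_n$ be the SFT of all sequences whose words of length $n$ belong to $\mathcal L_n(Y)$. Put $d_Y=d(\cdot,Y)$ and $S_nf=\sum_{i=0}^{n-1}f\circ\sigma^i$. The letter $C$ denotes constants that may depend on $\theta$ and on the subshifts and grammars at hand, and may change from line to line.

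There is a $1$-Lipschitz retraction $r_Y\colon A^\Z\to Y$. Indeed, choose a point of $Y$ in each centered cylinder that meets $Y$, the whole space included. Send $x\notin Y$ to the point chosen in the smallest such cylinder containing $x$. Composition with $r_Y$ extends Lipschitz functions from $Y$ to $A^\Z$ linearly and isometrically, and we use such extensions without comment.

Summing a geometric series gives
\begin{equation}\label{dist}
|S_nf(x)-S_nf(y)|\leq C\|f\|\theta^m\quad\text{if $x_i=y_i$ for $-m\leq i<n+m$},
\end{equation}
for all $m\geq0$. For a word $w$, let $w^\infty$ be the periodic point that repeats $w$ starting at position $0$. Put $f[w]=S_{|w|}f(w^\infty)$, and $f[w]=0$ if $w$ is empty. By \eqref{dist}, $f[w]$ is within $C\|f\|$ of the sum of $f$ along any occurrence of $w$, and
\begin{equation}\label{add}
|f[uv]-f[u]-f[v]|\leq C\|f\|.
\end{equation}

\subsection{Context-free and sofic-Dyck shifts}\label{shifts}
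For a language $L$ over $A$, let $X_L$ be the set of $x\in A^\Z$ all of whose finite subwords are subwords of words in $L$. A subshift is {\it context-free} if it equals $X_L$ for a context-free language $L$.

We use the following standard facts \cite{ABB}. Context-free languages are preserved by finite transductions, in particular by passing to subwords and by block codes. Hence subshift factors of context-free shifts are context-free. A context-free language without the empty word has a grammar in {\it Chomsky form}, with productions $N\to a$ and $N\to N_1N_2$. It also has one in {\it quadratic Greibach form}, with productions $N\to a$, $N\to aN_1$ and $N\to aN_1N_2$. We always discard nonterminals that occur in no derivation of a word of the language. The symbol $\der$ denotes derivation.

Let $G\colon A\to\{1,0,-1\}$ be a map, and put $G(x)=G(x_0)$ for $x\in A^\Z$. Positions $i<j$ in a word or sequence $x$ are {\it matched} if
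\[\sum_{t=i}^{s}G(x_t)\geq1\ \text{ for $i\leq s<j$},\qquad\text{and}\qquad\sum_{t=i}^{j}G(x_t)=0.\]
Take a finite directed graph with edges labeled in $A$, and a set $\mathcal P$ of pairs of edges. A path $(e_i)$ is {\it admissible} if $(e_i,e_j)\in\mathcal P$ whenever $i<j$ are matched in its label. The labels of the bi-infinite admissible paths form a {\it sofic-Dyck shift} $X$ \cite{BBD}. The labels of the finite admissible paths form a language $L$ recognized by a pushdown automaton, and $X=X_L$ by compactness. So $X$ is context-free.

The case $G=0$ gives the sofic shifts. A {\it Dyck-Motzkin shift} $\Sigma_D$ is obtained from a single vertex with one loop for each letter. The letters are left brackets $\alpha_1,\ldots,\alpha_m$ with $G=1$, right brackets $\beta_1,\ldots,\beta_m$ with $G=-1$, and any finite number of letters with $G=0$. Here $m\geq2$ and $\mathcal P=\{(\alpha_i,\beta_i)\colon 1\leq i\leq m\}$.

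\subsection{Bounded Birkhoff sums}\label{sums}
Pumping is a familiar tool for additive weights on pushdown systems; see \cite{CV}. By \eqref{add} it also applies to Lipschitz functions.

\begin{prop}\label{bounded}
Let $L$ be context-free and let $X=X_L$ be non-empty. For all $f\in\Lip(A^\Z)$ and all subwords $w$ of words in $L$,
\[f[w]\leq |w|\Lambda(f)+C\|f\|,\]
where $\Lambda$ is computed on $X$.
\end{prop}
\begin{proof}
Replace $L$ by the set of non-empty subwords of its words, and fix a grammar for it in Chomsky form. We may assume $\Lambda(f)=0$. Write $N\succeq N'$ if $N\der uN'v$ for some terminal words $u,v$, and $N\sim N'$ if also $N'\succeq N$.

For each pair $N\sim N'$ fix one derivation $N'\der u'Nv'$. Given any derivation $N\der uN'v$, we have $N\der(uu')^nN(v'v)^n$ for all $n$. So each of the words $uu'$ and $v'v$ is empty or defines a periodic point of $X$. Hence $f[uu']\leq0$ and $f[v'v]\leq0$. By \eqref{add}, both $f[u]$ and $f[v]$ are at most $C\|f\|$.

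We now show that $N\der w$ implies $f[w]\leq C\|f\|$, by induction on the finite ordered set of equivalence classes. In a derivation tree of $w$, descend from the root for as long as some child is equivalent to $N$. This gives $N\der uN'v$ with $N'\sim N$, followed by $N'\to a$, or by $N'\to N_1N_2$ with $N_1,N_2$ in lower classes. Thus $w=uav$, or $w=uw_1w_2v$ with $N_i\der w_i$. The induction hypothesis and \eqref{add} complete the proof.
\end{proof}

Such a bound implies the subordination principle, as observed by Morris \cite{Mor07}.

\begin{lemma}\label{subord}
Let $X$ be context-free, let $f\in\Lip(X)$ and let $\mu$ be $f$-maximizing. Then $|S_nf-n\Lambda(f)|\leq C\|f\|$ on the support of $\mu$ for all $n$. If $\mu$ is the only maximizing measure, its support is strictly ergodic.
\end{lemma}
\begin{proof}
Assume $\Lambda(f)=0$. By Proposition~\ref{bounded}, the Borel function $u=\sup_{n\geq0}(S_nf)\circ\sigma^{-n}$ takes values in $[0,C\|f\|]$. It satisfies $u\circ\sigma\geq u+f$. Since $\mu(f)=0$, equality holds $\mu$-almost everywhere. This gives the bound almost everywhere, and on the support by continuity.

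Consequently every invariant measure on the support is maximizing. If $\mu$ is the only maximizing measure, the support is uniquely ergodic with a fully supported measure, and hence minimal.
\end{proof}

\subsection{Subshifts of finite type around minimal sets}\label{embedded}

\begin{prop}\label{sft}
Let $Y$ be a minimal subshift of a sofic-Dyck shift $X$. If the set $\{G[w]\colon w\in\mathcal L(Y)\}$ is bounded below or bounded above, then $Y_n\subset X$ for some $n$.
\end{prop}
\begin{proof}
Suppose the set is bounded below, and let $b\in\mathcal L(Y)$ attain its minimum. Choose $R$ such that every word in $\mathcal L_R(Y)$ contains $b$. We claim that matched positions $i<j$ in a point $x\in Y_{R+1}$ satisfy $j-i\leq R$. Otherwise $b=x_p\cdots x_q$ for some $i<j-R\leq p\leq q<j$. The definition of matching gives $G[x_{q+1}\cdots x_j]\leq-1$. Then $x_p\cdots x_j$ belongs to $\mathcal L(Y)$ and has a smaller sum than $b$, a contradiction. If the set is bounded above, take $b$ with the largest sum and argue with an occurrence of $b$ in $x_{i+1}\cdots x_{i+R}$.

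By the claim, the admissible paths with labels in $Y_{R+1}$ form an SFT. Their labels form a sofic shift $Z$ with $Y\subset Z\subset X$.

Present $Z$ by a right-resolving graph with vertex set $Q$ \cite[Theorem~3.3.2]{LM}. Let $Qw$ be the set of endpoints of paths labeled $w$. Then $Quv\subset Qv$ and $\#Quv\leq\#Qu$, so $\#Qw$ does not increase when $w$ is extended on either side. Let $\rho\geq1$ be its minimum over $\mathcal L(Y)$. By minimality of $Y$, there is $k$ such that $\#Qw=\rho$ for all $w\in\mathcal L(Y)$ with $|w|\geq k$.

The same holds for all $w\in\mathcal L(Y_{k+1})$ with $|w|\geq k$, by induction on $|w|$. Indeed, write $w=uva$ with $|v|=k$ and $a\in A$. Then $\#Quv=\rho=\#Qv$ forces $Quv=Qv$, and so $Qw=Qva$ has $\rho$ elements. Thus every word of $Y_{k+1}$ labels a path, and $Y_{k+1}\subset Z$.
\end{proof}

\section{On a grammar that locks a substitution}
The key estimate for Theorem~B is stated in Section~\ref{precise} and proved in Sections~\ref{lemmas} and \ref{keyproof}. In Section~\ref{stack} we express the grammar in terms of brackets.

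\subsection{A precise statement}\label{precise}
Let $B=\{0,1,2\}$ and let $\zeta$ be the substitution of length $11$ given by
\[\zeta(0)=00210221101,\quad \zeta(1)=01002102211,\quad \zeta(2)=02211010021.\]
The following are checked by inspection.
\begin{itemize}
\item[(Z1)] The three words are cyclic rotations of one another.
\item[(Z2)] $\zeta(a)$ begins with $0a$, ends with $a1$, and contains $22$ exactly once.
\item[(Z3)] $\zeta(0)^\infty$ contains neither $20$ nor $12$, and it contains $a10b$ with $a,b\in B$ only if $a=b$.
\end{itemize}
Since $\zeta$ is primitive, it generates a strictly ergodic subshift $Y$ \cite{Que}. Let $\nu$ be its invariant measure.

Our grammar has a nonterminal $\langle u\rangle$ for each word $u$ over $B$ with $1\leq|u|\leq20$. The start symbol is $\langle0\rangle$, and the productions are
\[\langle u\rangle\to u\qquad\text{and}\qquad\langle u\rangle\to\langle u_0\rangle\langle u_1\rangle\cdots\langle u_{|u|}\rangle,\]
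where $\zeta(u)=u_0u_1\cdots u_{|u|}$ is obtained by cutting $\zeta(u)$ in the middle of each occurrence of $22$. By (Z2), the pieces have length at most $20$, and:
\begin{itemize}
\item[(Z4)] The first piece begins with $0$ and the last piece ends with $1$. At each cut, the piece on the left ends with $2$ and the piece on the right begins with $2$.
\end{itemize}
Let $L$ be the language of this grammar. It contains $\zeta^j(0)$ for all $j\geq0$.

\begin{prop}\label{key}
For every $\theta\in(0,1)$, every $g\in\Lip(B^\Z)$ and every subword $z$ of a word in $L$,
\[\bigl|g[z]-|z|\nu(g)\bigr|\leq C\|g\|\,(1+d_Y[z]).\]
\end{prop}

\subsection{Preliminary lemmas}\label{lemmas}
Let $P_0$ and $Q_0$ be empty, and put $P_{j+1}=\zeta(P_j)0$ and $Q_{j+1}=1\zeta(Q_j)$. Both $P_j$ and $Q_j$ have length $p_j=(11^j-1)/10$. By (Z2) and induction,
\begin{equation}\label{ends}
\text{$\zeta^j(a)$ begins with $P_ja$ and ends with $aQ_j$.}
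\end{equation}
Moreover, for $j'>j$ the word $\zeta^{j'}(a)$ begins with $\zeta^j(0)$ and ends with $\zeta^j(1)$. Since $P_j0$ and $P_j1$ both occur in $Y$ for every $j$, the subshift $Y$ is infinite.

\begin{lemma}\label{forbidden}
For every $j\geq0$, neither $2Q_jP_j0$ nor $1Q_jP_j2$ belongs to $\mathcal L(Y)$.
\end{lemma}
\begin{proof}
Every point of $Y$ is a shift of $\zeta(y)$ for some $y\in Y$. Call the words $\zeta(y_i)$ its {\it tiles}. A tile $\zeta(a)$ together with one more letter on each side is $1\zeta(a)0$, which occurs in $\zeta(0)^\infty$ by (Z1) and (Z2). Hence (Z3) gives the case $j=0$. It also shows that an occurrence of $a10b$ with $a\neq b$ is centered at a boundary between tiles.

Let $j\geq1$, and suppose that $aQ_jP_jb$ occurs in $\zeta(y)$, where $ab$ is $20$ or $12$. Its four central letters are $a10b$ if $j=1$, and $1100$ if $j\geq2$. So its center is a boundary between tiles. We have
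\[aQ_jP_jb=a1\,\zeta(Q_{j-1}P_{j-1})\,0b.\]
By (Z2), $aQ_{j-1}P_{j-1}b$ occurs in $y$. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{discrepancy}
If $w=\zeta^{j_1}(a_1)\cdots\zeta^{j_n}(a_n)$ with $a_i\in B$ and $j_i\geq0$, then
\[\bigl|g[w]-|w|\nu(g)\bigr|\leq C\|g\|\sum_{i=1}^n\theta^{p_{j_i}}.\]
\end{lemma}
\begin{proof}
Assume $\nu(g)=0$, and put $g_j=g[\zeta^j(0)]$. For $j\geq1$, the words $\zeta^j(a)$ are cyclic rotations of one another, so $g[\zeta^j(a)]=g_j$ for all $a$. For $j=0$ this holds up to an error $2\|g\|=2\|g\|\theta^{p_0}$.

Let $j=\min\{j_{i-1},j_i,j_{i+1}\}$, with indices modulo $n$. The word $\zeta^{j_i}(a_i)$ is preceded by $Q_j$ and followed by $P_j$, both in its place in $w^\infty$ and in its own periodic repetition. By \eqref{dist}, the sum of $g$ along it in $w^\infty$ is within $C\|g\|\theta^{p_j}$ of $g_{j_i}$. Summing over $i$ gives
\begin{equation}\label{gj}
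\Bigl|g[w]-\sum_{i=1}^ng_{j_i}\Bigr|\leq C\|g\|\sum_{i=1}^n\theta^{p_{j_i}}.
\end{equation}
Apply this to $\zeta^J(0)$, viewed as a concatenation of $11^{J-j}$ words $\zeta^j(a)$. We get $|11^{j-J}g_J-g_j|\leq C\|g\|\theta^{p_j}$. By unique ergodicity, $11^{-J}g_J\to\nu(g)=0$ as $J\to\infty$. Hence $|g_j|\leq C\|g\|\theta^{p_j}$, and \eqref{gj} gives the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{key}}\label{keyproof}
Fix an occurrence of $z$ in a word $w\in L$, and a derivation tree of $w$. We regard the nodes where a production $\langle u\rangle\to u$ is applied as the leaves. Each node has at most $21$ children.

Call a node {\it full of height $j$} if all leaves below it are at distance $j$ from it. A full node of height $j$ with label $\langle u\rangle$ yields the word $\zeta^j(u)$. A {\it block} is a full node that has no full parent. The word $w$ is the concatenation of the yields of the blocks. Let $T_1,\ldots,T_n$ be the consecutive blocks whose yields meet $z$, and let $V_j$ be the number of them with height at most $j$.

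A subword of $\zeta^j(u)$ with $|u|\leq20$ is a concatenation of words $\zeta^i(a)$, with at most $20$ of them for each $i$. Apply this to the parts of $z$ in $T_1$ and $T_n$. Then Lemma~\ref{discrepancy} gives
\begin{equation}\label{upper}
\bigl|g[z]-|z|\nu(g)\bigr|\leq C\|g\|\Bigl(1+\sum_{j\geq0}\theta^{p_j}V_j\Bigr).
\end{equation}

Call the boundary in $w$ between the yields of $T_i$ and $T_{i+1}$ a {\it junction}. It is a {\it defect of level $j$} if $j$ is the smaller of the two heights and one of the words $2Q_jP_j0$, $1Q_jP_j2$ is centered there. Let $b_j$ be the number of defects of level $j$. By Lemma~\ref{forbidden}, such a defect contributes at least $\theta^{p_j+1}$ to the sum of $d_Y$ along $z$ in $w^\infty$. Hence
\begin{equation}\label{lower}
\sum_{j\geq0}b_j\theta^{p_j}\leq C(1+d_Y[z]).
\end{equation}

We claim that, with $V_{-1}=0$,
\begin{equation}\label{recursion}
V_j\leq21\Bigl(2+\sum_{i\leq j}b_i+2V_{j-1}\Bigr).
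\end{equation}
This is clear if the root is full, so assume it is not. Let $N$ be the parent of some $T_t$ of height $i\leq j$, and suppose that $N$ is not the parent of $T_1$ or $T_n$. Consider the maximal run of consecutive children of $N$ that contains $T_t$ and consists of full nodes of height $i$. All its members are among $T_2,\ldots,T_{n-1}$. Since $N$ is not full, some end $T$ of the run is adjacent to a sibling $N'$ that is not full of height $i$.

Suppose $N'$ lies to the right of $T$. Let $T'$ be the block following $T$, and let $i'$ be its height. By (Z4) and \eqref{ends}, the yield of $T$ ends with $2Q_i$. If $i'>i$, then the yield of $T'$ begins with $\zeta^i(0)$. If $i'=i$, then $T'\neq N'$. So $T'$ is the first child of its parent, and by (Z4) its yield again begins with $\zeta^i(0)$. In both cases $2Q_iP_i0$ is centered at the junction between $T$ and $T'$. If $N'$ lies to the left of $T$, the same argument produces $1Q_iP_i2$.

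Thus the junction between $T$ and $T'$ is either a defect of level $i\leq j$, or adjacent to one of $T_1,\ldots,T_n$ of height at most $j-1$. This junction determines $N$, which is the lowest common ancestor of $T$ and $T'$. So there are at most $\sum_{i\leq j}b_i+2V_{j-1}$ such nodes $N$. Adding the parents of $T_1$ and $T_n$ and counting children proves \eqref{recursion}.

Iterating \eqref{recursion} gives $V_j\leq C(42^j+\sum_{i\leq j}42^{j-i}b_i)$. Since $p_j\geq p_i+p_{j-i}$ and $\sum_t42^t\theta^{p_t}<\infty$, we obtain
\[\sum_{j\geq0}\theta^{p_j}V_j\leq C\Bigl(1+\sum_{i\geq0}b_i\theta^{p_i}\Bigr).\]
Together with \eqref{upper} and \eqref{lower}, this proves Proposition~\ref{key}. \qed

\subsection{From the grammar to brackets}\label{stack}
Consider a finite directed graph whose edges are declared {\it opening}, {\it neutral} or {\it closing}, and whose opening and closing edges have colors. Define matched edges along a path as in Section~\ref{shifts}, giving the three types the values $1,0,-1$. Call a path {\it legal} if matched edges have the same color.

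\begin{lemma}\label{graph}
There is such a graph, with edges labeled in $B$, for which:
\begin{itemize}
\item[(a)] the label of every finite legal path is a subword of a word in $L$;
\item[(b)] every point of $Y$ is the label of a bi-infinite legal path.
\end{itemize}
\end{lemma}
\begin{proof}
This is a variant of the usual pushdown automaton of a grammar. Take a grammar for $L$ in quadratic Greibach form, with start symbol $S$. The vertices are the pairs $(N,R)$ of nonterminals such that $R\der uN$ for some terminal word $u$, possibly empty. The edges labeled $a$ that leave $(N,R)$ are the following:
\begin{itemize}
\item for each production $N\to aN_1$, a neutral edge to $(N_1,R)$;
\item for each production $N\to aN_1N_2$, an opening edge to $(N_1,N_1)$, of color $(N_1,N_2,R)$;
\item if $N\to a$ is a production, then for each color of the form $(R,N_2,R')$ carried by some opening edge, a closing edge of that color to $(N_2,R')$.
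\end{itemize}
In the last case $R'\der u'RN_2$ for some terminal word $u'$, so $(N_2,R')$ is a vertex.

The leftmost derivation of a word of $L$, without its last step, traces a legal path from $(S,S)$. Applying this to the words $\zeta^j(0)$ and using compactness gives (b).

For (a), let a legal path have label $z$ and end at $(N,R)$. Let $K_1,\ldots,K_s$ be the middle entries of the colors of its unmatched opening edges, from the latest to the earliest. Let $R_*$ be the last entry of the color of the earliest one, and put $R_*=R$ if $s=0$. We claim that $R_*\der uzNK_1\cdots K_s$ for some terminal word $u$.

For a path of length zero this is the definition of a vertex. Appending a neutral edge, an opening edge or a matched closing edge applies the corresponding production to $N$ and leaves $R_*$ unchanged. Appending an unmatched closing edge of color $(R,N_2,R')$ and label $a$ requires $s=0$, and then $R'\der u'RN_2\der u'uzaN_2$. This proves the claim, and (a) follows.
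\end{proof}

\section{Proofs of the main results}
Section~\ref{FA} collects the tools on locking and typical properties. The three theorems are then proved in turn.

\subsection{Functional analysis}\label{FA}
Countable unions of shy sets are shy, and shy sets have empty interior \cite{HSY}. Hence countable unions of negligible sets are negligible, and closed shy sets are negligible. A Borel set is shy if it meets every line in some fixed direction in a countable set. We also use that if $f_n\to f$, then every limit of $f_n$-maximizing measures is $f$-maximizing.

The next two lemmas are known; see \cite{YH,Bou,HJXZ2,Mor21}. We include the short proofs.

\begin{lemma}\label{lock}
Let $Y\subset X$ be subshifts and let $\nu\in M(Y)$. Suppose that
\begin{equation}\label{criterion}
|\mu(g)-\nu(g)|\leq C\|g\|\,\mu(d_Y)\quad\text{for all $\mu\in M(X)$ and $g\in\Lip(X)$}.
\end{equation}
If $\nu$ is $f$-maximizing, then $f-td_Y$ is locked on $\nu$ for every $t>0$. Moreover, \eqref{criterion} holds whenever $Y$ is a periodic orbit.
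\end{lemma}
\begin{proof}
If $\mu\neq\nu$, then $\mu(d_Y)>0$ by \eqref{criterion}. For $\|g\|<t/C$ we get
\[\mu(f-td_Y+g)-\nu(f-td_Y+g)\leq(C\|g\|-t)\mu(d_Y)<0.\]
If $Y$ is a periodic orbit, then $g-\nu(g)=u\circ\sigma-u$ on $Y$ for some $u$ with $\|u\|\leq C\|g\|$. Extend $u$ to $X$. The function $g-\nu(g)-u\circ\sigma+u$ vanishes on $Y$, so its absolute value is at most $C\|g\|d_Y$. Integrating gives \eqref{criterion}.
\end{proof}

\begin{lemma}\label{unique}
On any subshift $X$, a typical $f\in\Lip(X)$ has a unique maximizing measure, and is locked on it if this measure is periodic.
\end{lemma}
\begin{proof}
Let $g$ be the indicator of a non-empty cylinder and let $n\geq1$. The set of $f$ with two maximizing measures whose integrals of $g$ differ by at least $1/n$ is closed. On a line $\{f+tg\colon t\in\mathbb R\}$, its points are corners of the convex function $t\mapsto\Lambda(f+tg)$, so they are countable. Thus the set is negligible, and uniqueness is typical.

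For a periodic orbit $O$, consider the set of $f$ for which the measure on $O$ is maximizing but $f$ is not locked on it. This set is closed. By Lemma~\ref{lock}, it meets each line in the direction $d_O$ at most once, and it is empty if $X=O$. There are countably many periodic orbits.
\end{proof}

We use the following result as a black box.

\begin{thm}[\cite{Con}; \cite{HKL}, Theorem~1.1]\label{known}
Let $Z^+$ be a one-sided SFT with the metric $\vartheta^{\min\{i\geq0\colon x_i\neq y_i\}}$, where $0<\vartheta<1$. Let $\mathcal U\subset\Lip(Z^+)$ be the interior of the set of functions whose maximizing measure is unique and periodic. Then $\mathcal U$ is dense \cite{Con} and prevalent \cite{HKL}.
\end{thm}

\begin{lemma}\label{restrict}
Let $Z$ be an SFT contained in a subshift $X$. For a typical $f\in\Lip(X)$, exactly one measure in $M(Z)$ maximizes the integral of $f$ over $M(Z)$, and it is periodic.
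\end{lemma}
\begin{proof}
Let $Z^+$ be the one-sided version of $Z$, with $\vartheta=\sqrt\theta$, and identify the invariant measures of $Z$ and $Z^+$.

Choose a point in each cylinder and evaluate at these points. This gives a linear decomposition $f=\sum_{k\geq0}f_k$ of each $f\in\Lip(Z)$, where $f_k$ depends on $x_{-k},\ldots,x_k$ and $|f_k|\leq\|f\|\theta^k$. Similarly, each $g\in\Lip(Z^+)$ is $\sum_{k\geq0}g_k$, where $g_k$ depends on $x_0,\ldots,x_k$ and $|g_k|\leq\|g\|\theta^{k/2}$. The formulas
\[\Phi f=\sum_{k\geq0}f_k\circ\sigma^k,\qquad\Psi g=\sum_{k\geq0}g_k\circ\sigma^{-\lfloor k/2\rfloor}\]
define bounded linear maps $\Phi\colon\Lip(Z)\to\Lip(Z^+)$ and $\Psi\colon\Lip(Z^+)\to\Lip(Z)$. Both preserve integrals against invariant measures.

The set $F=\{f\in\Lip(X)\colon\Phi(f|_Z)\notin\mathcal U\}$ is closed, and the conclusion holds outside it. Membership in $\mathcal U$ is unchanged by adding a function whose integral against every invariant measure is zero. Hence
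\[f+(\Psi g)\circ r_Z\in F\quad\Longleftrightarrow\quad\Phi(f|_Z)+g\notin\mathcal U.\]
Since $\mathcal U$ is dense, $F$ is nowhere dense. Take a measure witnessing the prevalence of $\mathcal U$. Its image under $g\mapsto(\Psi g)\circ r_Z$ shows that $F$ is shy.
\end{proof}

\subsection{Proof of Theorem~A}
Let $\mathcal K$ be the closed set of $f\in\Lip(X)$ that have a maximizing measure $\nu$ with $\nu(G)=0$. Suppose that $f$ and $f+tG$ both belong to $\mathcal K$, with such measures $\nu$ and $\mu$ respectively. Then
\begin{equation}\label{persist}
\Lambda(f+tG)=\mu(f)\leq\nu(f)=\nu(f+tG).
\end{equation}
So $\nu$ maximizes $f+tG$, and hence $f+sG$ for all $s$ between $0$ and $t$. It follows that $\mathcal K$ meets each line in the direction $G$ in an interval. Therefore the Borel set
\[E=\mathcal K\setminus\bigcup_{t\in\mathbb Q\setminus\{0\}}(\mathcal K-tG)\]
meets each such line at most once, and it is empty if $G=0$ on $X$. It also lies in the boundary of the closed set $\mathcal K$. Thus $E$ is negligible.

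There are countably many SFTs contained in $X$. So a typical $f$ lies outside $E$, satisfies the conclusion of Lemma~\ref{unique}, and satisfies that of Lemma~\ref{restrict} for all these SFTs. Take such an $f$, let $\nu$ be its maximizing measure, and let $Y$ be the support of $\nu$. By Lemma~\ref{subord}, $Y$ is strictly ergodic.

If $\nu(G)\neq0$, then $S_nG/n\to\nu(G)$ uniformly on $Y$, so the sums $S_nG$ are bounded on one side. If $\nu(G)=0$, then $f\in\mathcal K\setminus E$. By \eqref{persist}, $\nu$ also maximizes $f+tG$ for some $t\neq0$, and $\Lambda(f+tG)=\Lambda(f)$. Applying Lemma~\ref{subord} to both functions and subtracting shows that the sums $S_nG$ are bounded on $Y$.

In either case, Proposition~\ref{sft} gives an SFT $Z$ with $Y\subset Z\subset X$. Since $\nu$ maximizes the integral of $f$ over $M(Z)$, it is periodic, and so $f$ is locked on it. Hence the open set in Theorem~A has negligible complement, and is dense and prevalent. \qed

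\subsection{Proof of Theorem~B}
We encode the graph of Lemma~\ref{graph} in a given Dyck-Motzkin shift $\Sigma_D$. Fix a large even integer $b\geq4$, and represent the colors by distinct words $i_1\cdots i_b\in\{1,2\}^b$. For an edge $e$, let
\[o(e)=\begin{cases}\alpha_{i_1}\cdots\alpha_{i_b}&\text{if $e$ is opening, of color $i_1\cdots i_b$},\\
\beta_{i_b}\cdots\beta_{i_1}&\text{if $e$ is closing, of color $i_1\cdots i_b$},\\
(\alpha_1\beta_1)^{b/2}&\text{if $e$ is neutral}.\end{cases}\]
Choose distinct tags $\tau(e)\in\{\alpha_1\beta_1,\alpha_2\beta_2\}^b$, and put
\[c(e)=\alpha_1^{4b}\beta_1^{4b}\,\tau(e)\,o(e)\,\alpha_2\beta_2.\]
These code words have a common length $\ell=11b+2$. In each of them, $\alpha_1^{4b}$ occurs only at the start, and the last letter is $\beta_2$. So distinct occurrences of code words cannot overlap. A path $e_1\cdots e_n$ is legal if and only if $c(e_1)\cdots c(e_n)$ belongs to $\mathcal L(\Sigma_D)$.

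Define a block code $\pi$ on $\Sigma_D$ as follows. For $0\leq s<\ell$, put $(\pi x)_i=(a,s)$ if a word $c(e)c(e')$ starts at position $i-s$ of $x$, where $ee'$ is a path and $e$ has label $a$. At all other positions put $(\pi x)_i=*$. Let $X=\pi(\Sigma_D)$.

Let $\iota$ be the substitution $a\mapsto(a,0)(a,1)\cdots(a,\ell-1)$, and put $Y'=\bigcup_{s=0}^{\ell-1}\sigma^s\iota(Y)$. This subshift is infinite and strictly ergodic. It lies in $X$ by Lemma~\ref{graph}(b). Let $\nu'$ be its invariant measure.

Fix $\theta$ and $g\in\Lip(X)$. The function $\hat g=(S_\ell g)\circ\iota$ on $B^\Z$ is Lipschitz for the parameter $\theta^\ell$, with norm at most $C\|g\|$. It satisfies $\hat g[z]=g[\iota(z)]$ and $\nu(\hat g)=\ell\nu'(g)$. Also, the distance from $x$ to $Y$ for the parameter $\theta^\ell$ is at most $Cd_{Y'}(\iota(x))$. Thus Proposition~\ref{key} gives
\begin{equation}\label{dilated}
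\bigl|g[W]-|W|\nu'(g)\bigr|\leq C\|g\|\,(1+d_{Y'}[W])
\end{equation}
whenever $W=\iota(z)$ and $z$ is a subword of a word in $L$.

Now let $W\in\mathcal L(X)$ be arbitrary. After at most $\ell$ letters are deleted at each end, it has the form
\[\iota(z_0)*\iota(z_1)*\cdots*\iota(z_m),\]
where each $z_i$ is empty or labels a legal path. By Lemma~\ref{graph}(a), inequality \eqref{dilated} applies to each $\iota(z_i)$. Add these inequalities, using \eqref{add} for $g$ and for $d_{Y'}$. This gives
\[\bigl|g[W]-|W|\nu'(g)\bigr|\leq C\|g\|\,(1+m+d_{Y'}[W]).\]
Each $*$ contributes $1$ to $d_{Y'}[W]$, so $m\leq d_{Y'}[W]$. Hence \eqref{dilated} holds for all $W\in\mathcal L(X)$.

Take $W=x_0\cdots x_{n-1}$, integrate against $\mu\in M(X)$, divide by $n$, and let $n\to\infty$. We obtain \eqref{criterion} for $Y'$ and $\nu'$. Lemma~\ref{lock} with $f=0$ and $t=1$ shows that $-d_{Y'}$ is locked on $\nu'$. \qed

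\subsection{Proof of Theorem~C}
Entropy is upper semicontinuous on $M(X)$. So for $\eta>0$, the set of $f$ with a maximizing measure of entropy at least $\eta$ is closed. By Lemmas~\ref{unique} and \ref{subord} and the variational principle, it suffices to show that these sets are shy. We do this in three steps. Let $X=X_L\subset A^\Z$, where $L$ is closed under taking non-empty subwords and has a fixed grammar in Chomsky form. Put $q=\#A$.

\smallskip
{\it Step 1: a random perturbation.} For $w\in A^k$, let $\chi_w$ be the indicator of $\{x_0\cdots x_{k-1}=w\}$. Put $\delta_k=\theta^{2k}$ and $\rho_k=\delta_k(2q)^{-k}$, and let
\[\xi=\sum_{k\geq1}\delta_k\sum_{w\in A^k}t_w\chi_w,\]
where the $t_w$ are independent and uniform on $[0,1]$. The $k$-th term has norm at most $2\theta^k$, so the law of $\xi$ has compact support in $\Lip(X)$. Fix $f\in\Lip(X)$, put $h=f+\xi$, and define
\[D_w=\Lambda(h+\rho_k\chi_w)+\Lambda(h-\rho_k\chi_w)-2\Lambda(h),\qquad\varepsilon_k=\rho_k^{-1}\sum_{w\in A^k}D_w.\]
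Keep all coefficients but $t_w$ fixed. As a function of $s=\delta_kt_w$, the number $\Lambda(h)$ is convex with slopes in $[0,1]$. Its second difference with step $\rho_k$ is non-negative, and has integral at most $\rho_k^2$ over $\mathbb R$. Hence $\mathbb E D_w\leq\rho_k^2/\delta_k$ and $\mathbb E\varepsilon_k\leq2^{-k}$. In particular, $k^2\varepsilon_k\to0$ almost surely.

Fix $h$ with this property, and normalize it so that $\Lambda(h)=0$. Let $Y$ be the support of an $h$-maximizing measure. It remains to show that $h_{\rm top}(Y)=0$. From now on, $C$ may depend on $h$ but not on $k$ or $n$. By Lemma~\ref{subord},
\begin{equation}\label{good}
h[W]\geq-C\quad\text{for all }W\in\mathcal L(Y).
\end{equation}

\smallskip
{\it Step 2: cutting derivation trees.} Choose an integer $\kappa\geq1$ such that $q^k\theta^{\kappa k}\leq2^{-k}\rho_k$ for all $k$. Fix $k\geq2$, put $K=\kappa k$ and $\ell=k^2$, and let $n$ be large.

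For each $W\in\mathcal L_n(Y)$, choose a derivation tree and mark some of its nodes as follows. Call a leaf {\it free} if no node above it is marked. As long as possible, mark a lowest node with at least $\ell$ free leaves below it, and assign these leaves to it. Finally mark the root, if it is not yet marked, and assign the remaining leaves to it. Since the tree is binary, this divides the positions of $W$ into pieces $I_1,\ldots,I_m$ of size less than $2\ell$, with $m\leq2n/\ell$. Altogether the pieces consist of at most $2m$ intervals.

The {\it skeleton} of $W$ records the interval spanned by each marked node and the nonterminal at that node. It also records the $K$ letters of $W$ on each side of every endpoint of these intervals. A skeleton is specified by inserting $2m$ labeled brackets among $n$ positions and giving at most $4Km$ letters. So there are at most $\exp(CKn/\ell)$ skeletons. Choose a set $\mathcal W\subset\mathcal L_n(Y)$ of words with a common skeleton such that
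\begin{equation}\label{skeleton}
\#\mathcal L_n(Y)\leq\exp(CKn/\ell)\,\#\mathcal W.
\end{equation}

Given $W^1,\ldots,W^m\in\mathcal W$, let $V$ be the word that agrees with $W^i$ on $I_i$ for each $i$. Then $V\in L$, because the fragments of the derivation trees between marked nodes fit together. Moreover, $V^\infty$ agrees with $(W^i)^\infty$ on the $K$-neighborhood of $I_i$.

\smallskip
{\it Step 3: exchanging pieces.} For $W\in\mathcal W$ and $w\in A^k$, let
\[N_i^w(W)=\sum_{t\in I_i}\chi_w(\sigma^tW^\infty).\]
Fix $W,W'\in\mathcal W$ and $w\in A^k$. On each $I_i$, let $V^+$ agree with whichever of $W,W'$ has the larger $N_i^w$, and let $V^-$ agree with the other. Ties are broken arbitrarily. By Step~2, \eqref{dist} and \eqref{good},
\begin{gather*}
\chi_w[V^+]-\chi_w[V^-]=\sum_{i=1}^m|N_i^w(W)-N_i^w(W')|,\\
h[V^+]+h[V^-]\geq h[W]+h[W']-Cn\theta^K\geq-C(n\theta^K+1).
\end{gather*}
Apply Proposition~\ref{bounded} to $h+\rho_k\chi_w$ and $V^+$, and to $h-\rho_k\chi_w$ and $V^-$. Since $\|\rho_k\chi_w\|\leq2$, adding the two inequalities gives
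\[\rho_k\sum_{i=1}^m|N_i^w(W)-N_i^w(W')|\leq nD_w+C(n\theta^K+1).\]
Call $i$ {\it exceptional} if $N_i^w(W)\neq N_i^w(W')$ for some $w\in A^k$. Summing over $w$ shows that the number of exceptional indices is at most
\[n'=n\varepsilon_k+C(2^{-k}n+q^k/\rho_k).\]

Now fix $W'$ and count the words $W\in\mathcal W$. There are at most $2^m$ choices for the set of exceptional indices, and at most $q^{2\ell n'}$ choices for the letters on the exceptional pieces. Suppose $i$ is not exceptional. Then each word of length $k$ that starts in $I_i$ in $W^\infty$ is one of the fewer than $2\ell$ such words in $(W')^\infty$. It suffices to specify these words at every $k$-th position of each interval, which makes at most $n/k+2m$ positions in all. Hence
\[\#\mathcal W\leq2^m\,q^{2\ell n'}\,(2\ell)^{n/k+2m}.\]
Combine this with \eqref{skeleton}, take logarithms, divide by $n$, and let $n\to\infty$. We obtain
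\[h_{\rm top}(Y)\leq C\Bigl(\frac{\log k}{k}+k^2\varepsilon_k+k^22^{-k}\Bigr).\]
The right-hand side tends to $0$ as $k\to\infty$. This completes the proof of Theorem~C. \qed

\begin{thebibliography}{99}

\bibitem{ABB} J.-M. Autebert, J. Berstel and L. Boasson, {\it Context-free languages and pushdown automata}, Handbook of Formal Languages, Vol.~1, Springer, 1997, 111--174.

\bibitem{BBD} M.-P. B\'eal, M. Blockelet and C. Dima, {\it Sofic-Dyck shifts}, Theoret. Comput. Sci. {\bf 609} (2016), 226--244.

\bibitem{Boc} J. Bochi, {\it Ergodic optimization of Birkhoff averages and Lyapunov exponents}, Proceedings of the International Congress of Mathematicians, Rio de Janeiro, 2018, and the accompanying lecture.

\bibitem{BZ} J. Bochi and Y. Zhang, {\it Ergodic optimization of prevalent super-continuous functions}, Int. Math. Res. Not. (2016), 5988--6017.

\bibitem{Bou} T. Bousch, {\it Nouvelle preuve d'un th\'eor\`eme de Yuan et Hunt}, Bull. Soc. Math. France {\bf 136} (2008), 227--242.

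\bibitem{CV} K. Chatterjee and Y. Velner, {\it Mean-payoff pushdown games}, arXiv:1201.2829.

\bibitem{Con} G. Contreras, {\it Ground states are generically a periodic orbit}, Invent. Math. {\bf 205} (2016), 383--412.

\bibitem{HKL} Z. Hao, I. Koval and Z. Li, {\it Prevalence of the periodicity of maximizing measures}, arXiv:2611.34744.

\bibitem{HJXZ} W. Huang, O. Jenkinson, L. Xu and Y. Zhang, {\it Typical periodic optimization for dynamical systems: symbolic dynamics}, Invent. Math. (2026), arXiv:2603.07224.

\bibitem{HJXZ2} W. Huang, O. Jenkinson, L. Xu and Y. Zhang, {\it Beta-shifts without typical periodic optimization}, arXiv:2610.03619.

\bibitem{HLMXZ} W. Huang, Z. Lian, X. Ma, L. Xu and Y. Zhang, {\it Ergodic optimization theory for a class of typical maps}, arXiv:1904.01915.

\bibitem{HO} B. R. Hunt and E. Ott, {\it Optimal periodic orbits of chaotic systems}, Phys. Rev. Lett. {\bf 76} (1996), 2254--2257.

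\bibitem{HSY} B. R. Hunt, T. Sauer and J. A. Yorke, {\it Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. {\bf 27} (1992), 217--238.

\bibitem{LM} D. Lind and B. Marcus, {\it An Introduction to Symbolic Dynamics and Coding}, Cambridge University Press, 1995.

\bibitem{Mor07} I. D. Morris, {\it A sufficient condition for the subordination principle in ergodic optimization}, Bull. London Math. Soc. {\bf 39} (2007), 214--220.

\bibitem{Mor08} I. D. Morris, {\it Maximizing measures of generic H\"older functions have zero entropy}, Nonlinearity {\bf 21} (2008), 993--1000.

\bibitem{Mor21} I. D. Morris, {\it Prevalent uniqueness in ergodic optimisation}, Proc. Amer. Math. Soc. {\bf 149} (2021), 1631--1639.

\bibitem{Que} M. Queff\'elec, {\it Substitution Dynamical Systems: Spectral Analysis}, 2nd ed., Lecture Notes in Math. {\bf 1294}, Springer, 2010.

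\bibitem{STY} M. Shinoda, H. Takahasi and K. Yamamoto, {\it Ergodic optimization for continuous functions on the Dyck-Motzkin shifts}, arXiv:2406.19828.

\bibitem{YH} G. Yuan and B. R. Hunt, {\it Optimal orbits of hyperbolic systems}, Nonlinearity {\bf 12} (1999), 1207--1224.

\end{thebibliography}
\end{document}
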